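\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{algorithm}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{On the computational complexity of minimum-concave-cost flow in minor-closed classes of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the minimum-concave-cost flow problem by the underlying graph of the network and the positions of its terminals, that is, its sources and sinks. A set of terminals is agile if, however it is divided in two, the two parts can be covered by disjoint connected subgraphs. For every class of networks closed under rooted minors we prove the following: (1) the uncapacitated problem is polynomially solvable if the agile sets have bounded size, and is NP-hard otherwise; (2) with a constant number of capacity values, the problem is polynomially solvable if the treewidth is bounded as well, and is NP-hard otherwise; (3) the agile sets have bounded size exactly when the class excludes a rooted $K_{2,t}$ and a rooted strip. The condition in (1) also decides, with no complexity assumption, whether the fixed-charge flow polyhedron has extended formulations of polynomial size. These results extend the 1987 theorem of Erickson, Monma and Veinott on planar networks with terminals on few faces to every minor-closed class for which it can hold, unless P${}={}$NP.
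\end{abstract}

\section{Introduction}
Consider a directed graph $(V,A)$ with $n$ vertices and $m$ arcs, in which parallel and opposite arcs are allowed. Each vertex $v$ has an integer supply $b_v$, and the supplies add up to zero. Each arc $a$ has a capacity $U_a\in\{1,2,\ldots\}\cup\{\infty\}$ and a concave cost function $c_a:\Real_+\to\Real$. The minimum-concave-cost flow problem (MCF) is
\begin{equation}\label{eq:mcf}
\begin{array}{lll}
\text{minimize} & \sum_{a\in A}c_a(x_a) &\\
\text{s.t.} & \sum_{a\in\delta^+(v)}x_a-\sum_{a\in\delta^-(v)}x_a=b_v, & v\in V,\\
& 0\le x_a\le U_a, & a\in A.
\end{array}
\end{equation}
The sources ($b_v>0$) and the sinks ($b_v<0$) are the \emph{terminals}. We write U-MCF for the problem with all capacities infinite, and C-MCF for the problem with at most $K$ distinct finite capacities, where $K\ge1$.

The MCF models economies of scale in production and distribution. It is NP-hard, and a long line of work starting with Wagner and Whitin~\cite{WW} and Zangwill~\cite{Zangwill} has searched for networks on which it is tractable. Erickson, Monma and Veinott~\cite{EMV} solved the U-MCF in polynomial time when the network is planar and the terminals lie on a fixed number of faces. Ahmed, He, Li and Nemhauser~\cite{AHLN} located the boundary of tractability within two-dimensional grids, and found that it depends delicately on where the terminals are. Our aim is to locate the boundary for general graphs.

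A \emph{rooted graph} $(G,R)$ is a simple undirected graph $G$ with a set $R$ of vertices called \emph{roots}. A network \emph{lies on} $(G,R)$ if $G$ is its underlying simple graph and $R$ contains its terminals. A vertex set is \emph{connected} if it is empty or induces a connected subgraph. We call $(H,R')$ a \emph{rooted minor} of $(G,R)$ if $G$ has disjoint nonempty connected sets $V_h$, $h\in V(H)$, such that $V_h$ is adjacent to $V_{h'}$ for each edge $hh'$ of $H$, and $V_h$ meets $R$ for each $h\in R'$. A class $\cC$ of rooted graphs is \emph{closed} if it contains the rooted minors of its members. The MCF \emph{on} $\cC$ is the restriction of~\eqref{eq:mcf} to networks that lie on members of $\cC$.

\begin{definition}
A set $W\subseteq V(G)$ is \emph{agile}~\cite{EKT} if for every $X\subseteq W$ there are two disjoint connected sets, one containing $X$ and the other containing $W\setminus X$. The \emph{agility} $\alpha(G,R)$ is the largest size of an agile subset of $R$.
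\end{definition}

Two graphs have obvious large agile sets. One is the complete bipartite graph $K_{2,t}$, in which the part of size $t$ is agile. The other is the \emph{strip} $\Gamma_t$. It has $t$ layers $\{u_i,u_i'\}$, with all four edges between consecutive layers, and the set of all $u_i$ is agile. Let $K^*_{2,t}$ and $\Gamma^*_t$ denote these graphs with every vertex a root. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a closed class of rooted graphs.
\begin{enumerate}[label=(\alph*)]
\item The agility is bounded on $\cC$ if and only if, for some $t$, $\cC$ contains neither $K^*_{2,t}$ nor $\Gamma^*_t$.
\item If the agility is bounded, the U-MCF on $\cC$ is polynomially solvable. Otherwise it is NP-hard, even for acyclic networks with two sources and unit fixed charges.
\item Fix $K\ge1$. If both the agility and the treewidth are bounded, the C-MCF on $\cC$ is polynomially solvable. Otherwise it is NP-hard.
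\end{enumerate}
\end{theorem}

Table~\ref{table:main} displays this classification, together with its polyhedral counterpart from Section~\ref{sec:ext}.

\begin{table}[htb]
\caption{Complexity of the MCF on a closed class}
\centering
\begin{tabular}{p{3.7cm}||p{3cm}|p{3cm}|p{3cm}}
\hline\hline
& \multicolumn{2}{c|}{Bounded agility} & Unbounded agility\\
& Bounded treewidth & Unbounded treewidth & \\
\hline
U-MCF & \textbf{Polynomial} & \textbf{Polynomial} & \textbf{NP-hard}\\
\hline
C-MCF, constant $K$ & \textbf{Polynomial} & \textbf{NP-hard} & \textbf{NP-hard}\\
\hline
Formulation size, fixed-charge U-MCF & \textbf{Polynomial} & \textbf{Polynomial} & $\mathbf{2^{\Omega(\sqrt n)}}$\\
\hline
\end{tabular}
\label{table:main}
\end{table}

One algorithm handles all the tractable uncapacitated cases. It is given no embedding or decomposition, and the exponent of its running time is $2\alpha+O(1)$. Under the Exponential Time Hypothesis (ETH), this exponent is optimal up to a constant factor. The planar networks of~\cite{EMV} have bounded agility, and so do their analogues on any fixed surface. In contrast, the two obstructions are planar and have treewidth at most three. Thus the boundary differs from that of the Steiner tree problem, which is easy on both of them.

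The classification allows arbitrary arc directions and arbitrary signs of the supplies at the roots. Some lot sizing models are tractable because these are restricted, or because only certain arcs have capacities~\cite{HAN,HAK,AHLN,ZZ}. Theorem~\ref{thm:main} does not classify such restrictions. Our algorithms nevertheless cover all three polynomial cases of~\cite{AHLN}, as explained in Section~\ref{sec:ext}.

As in~\cite{AHLN}, the costs are given by a value oracle, and running time counts arithmetic operations and oracle calls. Our bounds do not depend on the supplies or the capacities. We assume that the instance is feasible and that its cost is bounded below. The latter is automatic if the costs are nonnegative or the network is acyclic. The hardness proofs use explicit integer data.

We next describe the closest earlier work. The classical results on the MCF are surveyed in~\cite{GP}. Recent additions concern particular lot sizing networks, with several echelons~\cite{ZZ} or with additively structured capacities~\cite{MAS}. Groenland, Nederlof and Koana~\cite{GNK} proposed extending~\cite{EMV} by excluding rooted minors, and solved the Steiner tree problem when the terminals avoid a rooted $K_4$. We know of no earlier classification for concave-cost flows on general graphs. Our recursion for the U-MCF is the send-and-split recursion of~\cite{DW,EMV}. What is new there is the family of terminal sets on which it runs.

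On the structural side, Elbracht, Kneip and Teegen~\cite{EKT}, following a question of Wei{\ss}auer, proved that a graph with a large agile set has a large $K_{2,t}$ or a long strip as a minor. Their minors are not rooted. This is not enough for flows, since a large grid has a $K_{2,t}$ minor wherever its terminals lie. Part (a) of Theorem~\ref{thm:main} is the rooted strengthening of their theorem. One step of its proof uses the decomposition of $3$-connected graphs without a rooted $K_{2,t}$ minor due to Aprile et al.~\cite{Aprile}. Those authors also counted, within each bag of their decomposition, the ways in which two complementary connected sets can divide the roots.

Section~\ref{sec:method} relates extreme flows to agility and states the structure theorem. Sections~\ref{sec:U} and~\ref{sec:C} treat the U-MCF and the C-MCF. Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:ext} covers extended formulations and grids, and Section~\ref{sec:conclude} lists open questions.

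\section{Methodology}\label{sec:method}
From now on the network lies on $(G,R)$, where $R$ is its set of terminals and $k=|R|$. We write $b(X)=\sum_{v\in X}b_v$ and $[p]=\{1,\ldots,p\}$. The symbol $g$ denotes a function of the indicated arguments only, not always the same one.

Subsets of agile sets are agile. Agility does not increase under rooted minors, because an agile set of the minor lifts to $G$ by choosing one root in each of the corresponding sets $V_h$.

\subsection{Extreme flows and splits}
We may assume that $G$ is connected, and that $c_a(0)=0$ for each arc. Concavity then gives
\begin{equation}\label{eq:subadd}
c_a(x+y)\le c_a(x)+c_a(y)\qquad\text{for } x,y\ge0.
\end{equation}
Since the cost is bounded below, its minimum is attained at an extreme point of the feasible region~\cite[Corollary 32.3.4]{Rock}. We call such a point an \emph{extreme flow}. An extreme flow $x$ is integral, and it has an associated spanning tree $\bT$ such that $x_a\in\{0,U_a\}$ for every arc $a$ outside $\bT$.

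\begin{definition}
A \emph{side} of a connected graph $G$ is a set $S\subseteq V(G)$ such that both $S$ and $V(G)\setminus S$ are connected. A \emph{split} of $(G,R)$ is a set $S\cap R$, where $S$ is a side.
\end{definition}

Deleting an edge from a spanning tree leaves two complementary sides, so the splits control the values of extreme flows. Two disjoint connected sets can be grown, one vertex at a time, into complementary sides. Hence $W$ is agile exactly when every subset of $W$ has the form $S\cap W$ for a side $S$. In other words, $\alpha=\alpha(G,R)$ is the Vapnik--Chervonenkis (VC) dimension of the family of splits. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of subsets of a $k$-set with VC dimension at most $d$ has at most $(k+1)^d$ members. Therefore
\begin{equation}\label{eq:sauer}
(G,R)\text{ has at most }(k+1)^{\alpha}\text{ splits.}
\end{equation}
We will not need to recognize splits. A small family that contains them is enough.

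\begin{lemma}\label{lem:family}
In time $g(\alpha)(k+1)^{2\alpha}n^{O(1)}$ one can list a family $\cF$ of at most $(k+1)^\alpha$ subsets of $R$ that contains every split.
\end{lemma}
\begin{proof}
Given $X\subseteq W$, the algorithm of Robertson and Seymour~\cite{RS13} decides in time $g(|W|)n^3$ whether disjoint connected sets contain $X$ and $W\setminus X$. Run it on all such pairs with $W\subseteq R$ and $|W|=1,2,\ldots$, until no set of the current size is agile. This finds $\alpha$. For each $W\subseteq R$ of size $\alpha+1$, it also finds a set $X_W\subseteq W$ that is not the intersection of $W$ with a side.

Let $R_i$ consist of the first $i$ roots, and let
\[
\cF_i=\{X\subseteq R_i\mid X\cap W\ne X_W\text{ for all }W\subseteq R_i\text{ with }|W|=\alpha+1\}.
\]
The family $\cF=\cF_k$ contains every split. Each $\cF_i$ has VC dimension at most $\alpha$, so $|\cF_i|\le(k+1)^\alpha$. If $X\in\cF_{i+1}$, then $X\cap R_i\in\cF_i$. Thus $\cF_{i+1}$ is obtained by testing $2|\cF_i|$ candidates against at most $k^{\alpha+1}$ conditions.
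\end{proof}

\subsection{Characterization of bounded agility}
The following bound includes the networks of~\cite{EMV} as the case $\gamma=0$.

\begin{proposition}\label{prop:surface}
If $G$ is embedded in a surface of Euler genus $\gamma$ and all roots lie on $h$ faces, then $\alpha(G,R)\le3h+2\gamma$.
\end{proposition}
\begin{proof}
Let $W\subseteq R$ be agile, and assign each of its vertices to one of the $h$ faces that it lies on. Discard at most one vertex per face so that each face receives an even number. Let $q\ge|W|-h$ vertices remain; we may assume $q>0$. In each face that receives vertices, draw a new vertex and join it to them. Color them red and blue alternately around the new vertex.

By agility, two disjoint trees of $G$ cover the red and the blue vertices. Contract both trees and delete the rest of $G$. This leaves a connected bipartite multigraph in the surface, with at most $h+2$ vertices and exactly $q$ edges. Consecutive edges at a new vertex go to different vertices, so every facial walk has length at least four. Euler's formula gives $(h+2)-q+q/2\ge2-\gamma$, that is, $q\le2h+2\gamma$.
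\end{proof}

Our main structural result says that large agility has only two causes.

\begin{theorem}\label{thm:structure}
For every $t$ there is a number $f(t)$ such that every rooted graph of agility greater than $f(t)$ has $K^*_{2,t}$ or $\Gamma^*_t$ as a rooted minor.
\end{theorem}

The proof is in Section~\ref{sec:structure}. Both obstructions have agility at least $t$, so Theorem~\ref{thm:main}(a) follows. In particular, a closed class of unbounded agility contains all the graphs $K^*_{2,t}$ or all the graphs $\Gamma^*_t$.

\section{The U-MCF}\label{sec:U}
Theorem~\ref{thm:U} and Proposition~\ref{prop:hard} below, together with Theorem~\ref{thm:structure}, prove Theorem~\ref{thm:main}(b).

\subsection{Polynomially solvable cases}
\begin{theorem}\label{thm:U}
The U-MCF can be solved in time $g(\alpha)(k+1)^{2\alpha}(n+m)^{O(1)}$.
\end{theorem}

We first reduce the problem to the blocks of $G$. For a vertex $v$ of a block $B$, let $C_v$ be the component of $G-E(B)$ that contains $v$. A vector $x\ge0$ is feasible exactly when its restriction to each block $B$ is feasible for the supplies $b(C_v)$, $v\in V(B)$. So the blocks give independent problems. The sets $C_v$ show that each block, with its new terminals, is a rooted minor of $(G,R)$. Hence we may assume that $G-v$ is connected for every $v$.

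For $X\subseteq R$ and $v\in V$, an \emph{$(X,v)$-flow} is a nonnegative flow for the supplies obtained by keeping $b$ on $X$, putting zero elsewhere, and then subtracting $b(X)$ at $v$. An $(R,v)$-flow is a feasible flow.

Let $\lambda_X(u,v)=0$ if $b(X)=0$. Otherwise give each arc $a$ the length $c_a(|b(X)|)$. Let $\lambda_X(u,v)$ be the distance from $u$ to $v$ if $b(X)>0$, and from $v$ to $u$ if $b(X)<0$. No directed cycle has negative length, since by~\eqref{eq:subadd} sending multiples of $|b(X)|$ around it would make the cost unbounded. So these distances satisfy the triangle inequality and can be computed in polynomial time.

\begin{algorithm}[htb]
\caption{The U-MCF on one block}\label{alg:U}
\begin{enumerate}
\item List the family $\cF$ of Lemma~\ref{lem:family}. Set $\phi(\emptyset,v)=0$ for all $v$.
\item Process the nonempty sets $X\in\cF$ by increasing size. If $X=\{u\}$, set $\psi(X,u)=0$. In all other cases let $\psi(X,u)$ be the minimum of $\phi(X_1,u)+\phi(X_2,u)$ over partitions of $X$ into nonempty sets $X_1,X_2\in\cF$, or $\infty$ if there is no such partition. Then set
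\[
\phi(X,v)=\min_{u\in V}\{\psi(X,u)+\lambda_X(u,v)\}\qquad\text{for all }v\in V.
\]
\item Fix a vertex $r$. Trace back the computation of $\phi(R,r)$. For each term $\lambda_X(u,v)$ that it uses, send $|b(X)|$ units along the corresponding shortest path. Return the sum of these flows.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
The running time of Algorithm~\ref{alg:U} follows from Lemma~\ref{lem:family}. The sum of an $(X_1,u)$-flow and an $(X_2,u)$-flow is an $(X,u)$-flow. Adding the path flow for $\lambda_X(u,v)$ turns it into an $(X,v)$-flow. By induction and~\eqref{eq:subadd}, if $\phi(R,r)$ is finite then the algorithm returns a feasible flow of cost at most $\phi(R,r)$.

It remains to show that $\phi(R,r)$ is at most the cost of any extreme flow $x$. We use only the following inequalities, which the computed values satisfy whenever the sets involved belong to $\cF$:
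\begin{subequations}\label{eq:system}
\begin{align}
\phi(X,v)&\le0 &&\text{if }X\subseteq\{v\},\label{eq:s1}\\
\phi(X_1\cup X_2,v)&\le\phi(X_1,v)+\phi(X_2,v) &&\text{if }X_1\cap X_2=\emptyset,\label{eq:s2}\\
\phi(X,v)&\le\phi(X,u)+c_a(|b(X)|) &&\text{if }a=(u,v),\ b(X)\ge0,\label{eq:s3}\\
&&&\text{or }a=(v,u),\ b(X)\le0.\notag
\end{align}
\end{subequations}
Root the spanning tree $\bT$ of $x$ at $r$. Let $D_v$ be the set of descendants of $v$, including $v$. It is a side. We prove by induction from the leaves that $\phi(D_v\cap R,v)$ is at most the cost of $x$ on the tree arcs inside $D_v$.

The set $V\setminus D_v$ and the sets $D_u$, for the children $u$ of $v$, are connected and partition the connected graph $G-v$. So the children can be ordered as $u_1,\ldots,u_p$ in such a way that $(V\setminus D_v)\cup D_{u_1}\cup\cdots\cup D_{u_j}$ is connected for every $j$. Then each set
\[
S_j=\{v\}\cup D_{u_{j+1}}\cup\cdots\cup D_{u_p},\qquad 0\le j\le p,
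\]
is a side, and $S_j\cap R\in\cF$. The tree arc $a_j$ between $u_j$ and $v$ carries $|b(D_{u_j})|$ units, and it has the direction required in~\eqref{eq:s3}. Hence~\eqref{eq:s2} and~\eqref{eq:s3} give
\[
\phi(S_{j-1}\cap R,v)\le\phi(S_j\cap R,v)+\phi(D_{u_j}\cap R,u_j)+c_{a_j}(x_{a_j}).
\]
We have $S_0=D_v$, and $\phi(S_p\cap R,v)\le0$ by~\eqref{eq:s1}. Combining these inequalities completes the induction. The case $v=r$ proves the theorem.
\end{proof}

\subsection{NP-hard cases}
An instance of the subset sum problem consists of positive integers $d_1,\ldots,d_p$ with sum $\sigma$ and a target $0<\beta<\sigma$. It is NP-hard to decide whether $\sum_{i\in I}d_i=\beta$ for some $I\subseteq[p]$~\cite{GJ}.

In the networks below every vertex is a terminal, and there are two sources. Each arc has a \emph{unit fixed charge}: it costs $1$ if its flow is positive and $0$ otherwise. In a feasible flow, each component of the support has zero net supply, so it contains a source. The cost is therefore at least $n-2$. Equality holds exactly when the support consists of two trees, each containing one source.

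\begin{proposition}\label{prop:hard}
The U-MCF is NP-hard on the graphs $K^*_{2,t}$ and on the graphs $\Gamma^*_t$, even for acyclic networks with two sources and unit fixed charges.
\end{proposition}
\begin{proof}
On $K_{2,p}$, take two sources with supplies $\beta$ and $\sigma-\beta$, take sinks with demands $d_1,\ldots,d_p$, and direct all edges toward the sinks. A flow of cost $n-2$ serves each sink from one source, so it exists exactly when the subset sum instance has a solution.

On $\Gamma_{p+2}$, number the layers $0,\ldots,p+1$ and direct all edges toward the higher layer. Put $M=p+\sigma+1$. The sources $u_0$ and $u_0'$ have supplies $M+p+\beta$ and $M+p+\sigma-\beta$. For $i\in[p]$, the demands of $u_i$ and $u_i'$ are $1+d_i$ and $1$. Both vertices of the last layer have demand $M$. The instance is feasible, as each source reaches each sink.

Consider a flow of cost $n-2$. Each supply is less than $2M$, so each of the two trees contains one vertex of the last layer. Each tree thus meets every layer, and hence does so exactly once. Let $I$ be the set of $i\in[p]$ such that $u_i$ is in the tree of $u_0$. That tree has zero net supply, so $\sum_{i\in I}d_i=\beta$. Conversely, a solution $I$ specifies two disjoint directed paths through the layers, and these carry a flow of cost $n-2$.
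\end{proof}

By Proposition~\ref{prop:surface} and the next result, the exponent in Theorem~\ref{thm:U} must grow linearly with $\alpha$.

\begin{proposition}
Under the ETH there is $\delta>0$ such that, for every fixed $h$, the U-MCF on planar graphs with $h$ faces cannot be solved in time $O(N^{\delta h})$, where $N$ is the input length.
\end{proposition}
\begin{proof}
By the sparsification lemma~\cite{IPZ} and the textbook reduction from 3SAT, there is $\delta>0$ such that subset sum with $p$ numbers of $O(p)$ bits has no algorithm running in time $2^{\delta p}p^{O(1)}$. As in the usual reduction to $h$-SUM, divide the numbers into $h$ groups of nearly equal size.

Take sources $s$ and $s'$ with supplies $\beta$ and $\sigma-\beta$. If the distinct subset sums of a group are $0=\sigma_0<\sigma_1<\cdots<\sigma_q$, add a path from $s$ to $s'$ whose inner vertices have demands $\sigma_1-\sigma_0,\ldots,\sigma_q-\sigma_{q-1}$. Give each edge both directions. In a flow of cost $n-2$, the source $s$ serves an initial segment of each path, and $s'$ serves the rest. Such a flow exists exactly when $\beta$ is obtained by adding one subset sum from each group. The graph has $h$ faces and $N\le2^{p/h}p^{O(1)}$, which proves the claim.
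\end{proof}

\section{The C-MCF}\label{sec:C}
The C-MCF includes the U-MCF. So Theorem~\ref{thm:main}(c) follows from part (b) and the two results of this section.

\subsection{Polynomially solvable cases}
As in~\cite{FK,AHLN}, we separate the contribution of the supplies from that of the saturated arcs.

\begin{theorem}\label{thm:C}
If $G$ has treewidth $\tau$, the C-MCF can be solved in time $g(\alpha,\tau)(n+m)^{O(\tau(\alpha+K))}$.
\end{theorem}
\begin{proof}
The \emph{boundary} $\partial A'$ of a set $A'\subseteq A$ consists of the vertices incident with both $A'$ and $A\setminus A'$. Compute a tree-decomposition of width $\tau$~\cite{Bod}. It yields a rooted binary tree whose leaves are the arcs, such that the set $A'$ of arcs below any node has $|\partial A'|\le\tau+1$~\cite{RS10}. The \emph{state} of a vector $x$ at $A'$ lists, for each $v\in\partial A'$, the net outflow from $v$ along the arcs of $A'$. We first list a small set that contains the states of all extreme flows.

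Let $x$ be an extreme flow with spanning tree $\bT$. We may assume $\partial A'\ne\emptyset$. Root $\bT$ at some $r\in\partial A'$, and let $D_v$ again be the set of descendants of $v$. For $\rho\in R$, let $\pi^\rho$ be the signed incidence vector of the tree path from $\rho$ to $r$. For an arc $a\notin\bT$, let $\zeta^a$ be that of its fundamental cycle, oriented along $a$. Then
\begin{equation}\label{eq:decomp}
x=\sum_{\rho\in R}b_\rho\pi^\rho+\sum_{a\notin\bT}x_a\zeta^a,
\end{equation}
because the difference of the two sides is a circulation supported on a tree. The states of the vectors $\pi^\rho$ and $\zeta^a$ have entries in $\{0,\pm1\}$.

The second sum in~\eqref{eq:decomp} contributes to each entry an integer combination of the $K$ capacities, with coefficients in $[-m,m]$. This leaves at most $(2m+1)^{K(\tau+1)}$ possibilities.

For the first sum, let $I$ be the set of vertices all of whose arcs are in $A'$. The state of $\pi^\rho$ is determined by the first boundary vertex $v$ on the path, and by whether the path enters $v$ along an arc of $A'$. The latter happens exactly when $\rho\in I$. The vertex $v$ is determined by which of the sets $D_u$, $u\in\partial A'\setminus\{r\}$, contain $\rho$. So $I$ and at most $\tau$ splits divide $R$ into at most $2^{\tau+1}$ cells, and the state of $\pi^\rho$ is constant on each cell. Enumerate all choices of $\tau$ members of the family $\cF$ of Lemma~\ref{lem:family}, and of one $\{0,\pm1\}$-vector per cell. Altogether we obtain a list of at most $g(\tau)|\cF|^\tau(2m+1)^{K(\tau+1)}$ states.

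Now process the binary tree from the leaves. For each node $A'$ and listed state, compute the least cost of a vector on $A'$ that has this state, obeys the bounds on the arcs, satisfies flow balance on $I$, and has listed states at all nodes below. At a leaf, the state and the balance equations determine the flow on the arc. At any other node, try all pairs of states of the two children, and check balance at the vertices that leave the boundary. At the root we minimize over a set of feasible flows that includes all extreme flows, so we obtain an optimum.
\end{proof}

\subsection{NP-hard cases}
\begin{proposition}
The C-MCF with $K=1$ is NP-hard on every closed class of unbounded treewidth.
\end{proposition}
\begin{proof}
By the excluded grid theorem~\cite{RS5}, the class contains $(H,\emptyset)$ for every planar graph $H$. We reduce from the planar Steiner tree problem, which is NP-hard~\cite{GJ}. Let $H$ be connected and planar, with positive integer edge weights $\omega_e$, and let $r,z_1,\ldots,z_p$ be the vertices to be connected.

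Replace each edge $e$ by two opposite uncapacitated arcs with fixed charge $\omega_e$. For each $i$, choose a path of $H$ from $z_i$ to $r$, and add along it a new directed path of \emph{return arcs}. Each return arc has capacity $1$ and cost $-Mx$, where $M=1+2\sum_e\omega_e$. All supplies are zero.

Some feasible flow saturates all return arcs. Extreme flows are integral, so by the choice of $M$ an optimal extreme flow saturates them all. The other arcs then carry one unit from $r$ to each $z_i$. The least total fixed charge of doing so is the least weight of a Steiner tree.
\end{proof}

The negative linear costs cannot be avoided in this statement, since the members of the class may have no roots.

\section{Rooted graphs of large agility}\label{sec:structure}
This section proves Theorem~\ref{thm:structure}. A \emph{$t$-bundle} consists of $t+2$ disjoint nonempty connected sets: two \emph{hubs}, and $t$ further sets that each contain a root and are adjacent to both hubs. A $(t+2)$-bundle gives a $K^*_{2,t}$ minor, by merging one further set into each hub. Let $\cG_t$ be the closed class of rooted graphs with no $t$-bundle and no $\Gamma_t^*$ minor. It suffices to bound the agility on $\cG_t$ for every $t$.

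We therefore consider $(G,W)\in\cG_t$ with $W$ agile, and bound $|W|$. An agile set lies in one component, so we may take $G$ to be connected; we write $V=V(G)$. All bounding functions are taken to be nondecreasing. The proof has three steps: (1) deleting a few vertices leaves a large agile set; (2) the roots cannot be spread along a long sequence of small separators; (3) these two facts reduce the theorem to graphs in surfaces.

\subsection{Deleting a few vertices}
\begin{lemma}\label{lem:delete}
There is a function $f_1$ such that, if $(G,W)\in\cG_t$, $W$ is agile, and $Z\subseteq V$, then
\[
|W|\le f_1\bigl(t,|Z|,\alpha(G-Z,W\setminus Z)\bigr).
\]
\end{lemma}
\begin{proof}
Put $z=|Z|$ and $c=t+4z+tz^2$. We claim that, for every side $S$, at most $c$ components of $G[S\setminus Z]$ meet $W$. This is clear if $S\cap Z=\emptyset$. Otherwise every component has a neighbor in $S\cap Z$. Choose fewer than $z$ components that, together with $S\cap Z$, form a connected set $H$. Now count the other components that meet $W$.

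Fewer than $t$ of them are adjacent to $V\setminus S$, or else $H$ and $V\setminus S$ would be the hubs of a $t$-bundle. The remaining ones have all their neighbors in $Z$. Fewer than $t$ are adjacent to both vertices of any given pair in $Z$, for the same reason. At most three have a given vertex $v$ as their only neighbor. Indeed, if four such components contained roots $w_1,\ldots,w_4$, then connected sets containing $\{w_1,w_2\}$ and $\{w_3,w_4\}$ would both contain $v$. This proves the claim.

Applying the claim with $S=V$, we find a component $G'$ of $G-Z$ such that $W'=W\cap V(G')$ has at least $(|W|-z)/c$ elements. Let $X\subseteq W'$, and take a side $S$ of $G$ with $S\cap W'=X$. The components of $G[S\setminus Z]$ and of $G[V\setminus(S\cup Z)]$ that meet $W'$ are at most $2c$ disjoint connected sets in $G'$. Extend spanning trees of these sets to a spanning tree of $G'$. Deleting fewer than $2c$ edges of this tree separates the sets from one another and leaves each of them intact.

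It follows that $X$ is a Boolean combination of at most $2c$ splits of $(G',W')$. With $d=\alpha(G-Z,W\setminus Z)$, the bound~\eqref{eq:sauer} gives
\[
2^{|W'|}\le2^{2^{2c}}(|W'|+1)^{2cd}.
\]
This bounds $|W'|$, and hence $|W|$.
\end{proof}

\subsection{Chains of small separators}
The next lemma produces one link of a bundle or of a strip. Fix vertices $p,p',q,q'$ of a graph $H$, where $p=p'$ and $q=q'$ are allowed. A \emph{linkage} is a pair $(P,Q)$ of disjoint paths, with $P$ from $p$ to $p'$ and $Q$ from $q$ to $q'$. A \emph{rung} is a path from $P$ to $Q$ with no inner vertex on $P\cup Q$. Two rungs \emph{cross} if they are disjoint and their ends appear in opposite orders along $P$ and $Q$.

\begin{lemma}\label{lem:switch}
Let $w\in V(H)$. Suppose that two disjoint connected sets contain $\{p,p',w\}$ and $\{q,q'\}$, and that two disjoint connected sets contain $\{p,p'\}$ and $\{q,q',w\}$. Then there is a linkage $(P,Q)$ for which one of the following holds.
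\begin{enumerate}[label=(\roman*)]
\item The vertex $w$ lies in a component of $H-V(P\cup Q)$ that is adjacent to both $P$ and $Q$.
\item There are two crossing rungs.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose neither outcome occurs. Call a path $P$ from $p$ to $p'$ \emph{open} if $H-V(P)$ contains a path from $w$ to $q$. Call a path $Q$ from $q$ to $q'$ \emph{open} if $H-V(Q)$ contains a path from $w$ to $p$.

In every linkage at least one path is open. To see this, follow a path from $w$ toward $p$ until it first meets $P\cup Q$. If it stops on $P$ then $Q$ is open, and if it stops on $Q$ then $P$ is open. If both paths were open, (i) would hold. So exactly one path of each linkage is open. Consequently, \emph{changing one path of a linkage while keeping the other does not change which of the two is open}.

By hypothesis, there is a linkage whose second path is open, and there is a linkage $(P',Q')$ with $P'$ open. Among the linkages $(P,Q)$ with $Q$ open, choose one with the fewest edges outside $P'\cup Q'$. Cut $P'$ and $Q'$ at all their vertices on $P\cup Q$. Call the resulting segments that are not edges of $P\cup Q$ \emph{detours}.

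Suppose a detour has both ends on $P$. It forms a cycle with the subpath of $P$ between these ends. Since $P'\cup Q'$ is a forest, this subpath has an edge outside $P'\cup Q'$. Replacing the subpath by the detour leaves the second path open and contradicts the choice of $(P,Q)$. The same argument applies to a detour with both ends on $Q$. So all detours are rungs. They are internally disjoint, and no two of them cross.

We can therefore draw $P\cup Q\cup P'\cup Q'$ in a rectangle without crossings, with $P$ along the top and $Q$ along the bottom. Suppose $P'$ meets $Q$. It does so at an inner vertex $v$ of $Q$, because $q,q'\in V(Q')$. The part of $P'$ from $p$ to $v$ then separates $q$ from $q'$ in the rectangle. This is impossible, as $Q'$ avoids $P'$. Hence $P'$ contains no detour, and $P'=P$. But $P'$ is open and $P$ is not, a contradiction.
\end{proof}

For $I\subseteq V$, let $N(I)$ be the set of vertices outside $I$ that have a neighbor in $I$.

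\begin{definition}
A \emph{chain} of order $\ell$ and length $\lambda$ in $(G,W)$ is a sequence of vertex sets $I_0\subseteq I_1\subseteq\cdots\subseteq I_\lambda$ such that $|N(I_j)|\le\ell$ for all $j$, and $I_j\setminus I_{j-1}$ meets $W$ for all $j\ge1$.
\end{definition}

\begin{lemma}\label{lem:chain}
There is a function $f_2$ such that, if $(G,W)\in\cG_t$ and $W$ is agile, then every chain of order $\ell$ has length at most $f_2(t,\ell)$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. Since $G$ is connected, we can take $f_2(t,0)=1$. Let $\ell\ge1$, and suppose that $\lambda$ is sufficiently large in terms of $t$ and $\ell$.

\medskip\noindent\emph{Step 1: disjoint separators.}
Suppose $v\in N(I_i)\cap N(I_j)$ with $i<j$. Then $v\in N(I_h)$ for all $i\le h\le j$. Let $W'$ contain one root from each set $I_h\setminus I_{h-1}$ with $i<h\le j$. For every $W''\subseteq W'$, the rooted graph $(G-v,W'')$ has a chain of order $\ell-1$ and length $|W''|$. By induction, $\alpha(G-v,W')\le f_2(t,\ell-1)$. Lemma~\ref{lem:delete} now bounds $j-i=|W'|$ in terms of $t$ and $\ell$.

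For larger $j-i$, the sets $N(I_i)$ and $N(I_j)$ are disjoint, so $N(I_i)\subseteq I_j$. Put $\kappa=(4\ell)^{2\ell}$ and $s=\lceil2\log_2\kappa\rceil$. Passing to a subsequence, whose length we again call $\lambda$, we may assume that $N(I_{j-1})\subseteq I_j$ and that $I_j\setminus I_{j-1}$ contains at least $s$ roots, for all $j\ge1$.

The \emph{level} of a vertex is the least $j$ such that $I_j$ contains it, or $\lambda+1$ if there is none. Levels of adjacent vertices differ by at most one, and $N(I_j)$ lies on level $j+1$. For $2\le j\le\lambda$, let
\[
V_j=(I_j\setminus I_{j-1})\cup N(I_j),\qquad \partial_j=N(I_{j-1})\cup N(I_j)\subseteq V_j.
\]
Every vertex of $V_j$ with a neighbor outside $V_j$ belongs to $\partial_j$.

\medskip\noindent\emph{Step 2: roots that can change color locally.}
Regard a side $S$ as a coloring, with $S$ red and $V\setminus S$ blue. Its \emph{type} at $j$ records the colors on $\partial_j$, and which pairs of vertices of $\partial_j$ are joined by a monochromatic path in $G[V_j]$. There are at most $\kappa$ types at each $j$.

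Choose two roots $o,o'$ on level $1$, and a set $W_j$ of $s$ roots on level $j$ for each $2\le j\le\lambda$. By agility, each of the $2^{s(\lambda-1)}$ colorings of $\bigcup_jW_j$ extends to a side with $o$ red and $o'$ blue. Fix one extension of each. Since $\kappa\le2^{s/2}$, some collection of at least $2^{s(\lambda-1)/2}$ of these sides has a common type at every $j$. Let $J$ be the set of indices $j$ such that the sides in this collection do not all agree on $W_j$. The collection has at most $2^{s|J|}$ members, so $|J|\ge(\lambda-1)/2$.

Fix a side $S$ in the collection. For each $j\in J$, choose a side $S_j$ in the collection and a root $w_j\in W_j$ to which $S$ and $S_j$ give different colors. In the coloring where $w_j$ is red, a red path joins it to $o\notin V_j$. So a red path in $G[V_j]$ joins it to some $y_j\in\partial_j$. In the other coloring, a blue path in $G[V_j]$ joins it to some $z_j\in\partial_j$. As the types agree, $y_j\in S$ and $z_j\notin S$.

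\medskip\noindent\emph{Step 3: two paths through disjoint subgraphs.}
Fix spanning trees of $G[S]$ and $G-S$. For $i<j$ in $J$, let $P_{ij}$ be the path from $y_i$ to $y_j$ in the first tree, and let $Q_{ij}$ be the path from $z_i$ to $z_j$ in the second. Keep a third of $J$, so that any two indices differ by at least three. For a triple $h<i<j$ in $J$, consider the four statements
\begin{equation}\label{eq:avoid}
P_{hi}\text{ avoids }V_j,\qquad Q_{hi}\text{ avoids }V_j,\qquad P_{ij}\text{ avoids }V_h,\qquad Q_{ij}\text{ avoids }V_h.
\end{equation}
By Ramsey's theorem, we can shrink $J$ to a set of size $M=\max\{16t+2,\ell+2\}$ on which each statement holds for all triples or for none. We claim that all four hold.

Let $j$ be the largest index. From each other $y_i$, follow the tree toward $y_j$ and stop at the first vertex outside $I_{j-2}$. This vertex is in $N(I_{j-2})$, so two of these at least $\ell+1$ walks stop at the same place. The tree path between their starting points stays on levels at most $j-1$, and avoids $V_j$. This proves the first statement. Next let $h$ be the smallest index. From each other $y_i$, follow the tree toward $y_h$ and stop just before first entering $I_{h+1}$. Two walks stop at the same vertex of $N(I_{h+1})$, which proves the third statement. The other two are proved in the same way with the vertices $z_i$.

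Renumber the remaining indices as $1,\ldots,M$. By the level of $V_j$ we mean its old index; $V_j$ contains that entire level. Put $P_j=P_{j,j+1}$, $Q_j=Q_{j,j+1}$, $P=P_{1M}$ and $Q=Q_{1M}$. The paths $P$ and $Q$ are disjoint, and they are contained in $\bigcup_jP_j$ and $\bigcup_jQ_j$, respectively. For $j=4,8,\ldots,16t$, define
\[
H_j=G[V_j]\cup P_{j-1}\cup P_j\cup Q_{j-1}\cup Q_j.
\]
By~\eqref{eq:avoid}, $H_j$ lies strictly between the levels of $V_{j-2}$ and $V_{j+2}$. So these $4t$ subgraphs are disjoint.

Among the paths $P_i$, only $P_{j-1}$ and $P_j$ meet $V_j$. Hence the vertices of $P$ in $H_j$ are exactly its vertices in the subtree $P_{j-1}\cup P_j$. They form a subpath of $P$, which is nonempty because $P$ passes the level of $V_j$. Let $p$ and $p'$ be its first and last vertices. A vertex of $P$ in $V_j$ is an inner vertex of $P$, and both its edges on $P$ lie in $P_{j-1}\cup P_j$. Thus $p,p'\notin V_j$. In the same way, $Q$ meets $H_j$ in a subpath with ends $q,q'\notin V_j$. Both $P$ and $Q$ first reach the levels of the sets $V_j$ in increasing order, so these subpaths occur along them in increasing order of $j$.

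\medskip\noindent\emph{Step 4: the minor.}
Color $H_j$ according to $S$. Then $p,p',y_j$ lie in one red component, and $q,q',z_j$ lie in one blue component. This remains true if we recolor $V_j$ according to $S_j$. Indeed, each maximal segment in $V_j$ of a monochromatic path between these vertices has its ends in $\partial_j$, and it can be replaced because the types agree. In one of the two colorings $w_j$ belongs to the red component, and in the other it belongs to the blue one. So Lemma~\ref{lem:switch} applies to $H_j$ and $w_j$.

We may reroute $P$ and $Q$ inside each $H_j$ along any linkage, independently for different $j$, and they remain disjoint paths. If outcome (i) occurs in $t$ of the subgraphs, the rerouted paths are the hubs of a $t$-bundle, a contradiction.

Otherwise outcome (ii) occurs in at least $3t$ subgraphs. Divide $3t$ of them into $t$ consecutive triples. In the first subgraph of each triple, use the coloring with $w_j$ red to choose a linkage and a path from $w_j$ to $P$ that avoids $Q$. In the second, use the other coloring to attach $w_j$ to $Q$. In the third, choose a linkage with two crossing rungs, and cut each of $P$ and $Q$ at an edge between the ends of these rungs. Add each attaching path to the piece that it reaches, and add the interior of each rung to the piece containing one of its ends.

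For $i\in[t]$, the $i$th pieces of $P$ and $Q$ each contain a root. Each of them is adjacent to both of the next two pieces, through a cut edge and a rung. This is a $\Gamma^*_t$ minor, again a contradiction.
\end{proof}

\subsection{Reduction to surfaces}
Below, the tree of a tree-decomposition is rooted, and $B_u$ is the bag at node $u$. The \emph{adhesion} is the largest size of the intersection of two adjacent bags. Let $I_u$ be the set of vertices that occur only in bags at $u$ or below. Call $u$ \emph{active} if $I_u$ meets $W$.

\begin{lemma}\label{lem:tree}
Let $(G,W)\in\cG_t$ with $W$ agile. Suppose $G$ has a tree-decomposition of adhesion at most $\ell$ in which every bag contains at most $c$ roots and every node has at most $c$ active children. Then $|W|$ is bounded in terms of $t$, $\ell$ and $c$.
\end{lemma}
\begin{proof}
Put $n_u=|I_u\cap W|$. Walk from the top node to a leaf, always moving from $u$ to a child $u'$ with the largest $n_{u'}$. Each vertex of $I_u$ lies in $B_u$ or in $I_{u''}$ for a child $u''$, so $n_u\le c+cn_{u'}$. The value starts at $|W|$ and ends at no more than $c$. Hence $|W|$ is bounded in terms of $c$ and the number of distinct values on the walk.

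The sets $I_u$ on the walk are nested, and $N(I_u)$ lies in the intersection of $B_u$ with the bag of its parent. Choosing one node for each value thus gives a chain of order $\ell$. Lemma~\ref{lem:chain} bounds its length.
\end{proof}

The \emph{weak torso} at $u$ is obtained from $G[B_u]$ by making $B_u\cap B_{u'}$ a clique for each child $u'$. We need the following part of a theorem of Aprile et al., who call a $t$-bundle a rooted $K_{2,t}$-minor.

\begin{proposition}[Theorem 2 in~\cite{Aprile}]\label{prop:aprile}
For every $t$ there is $\ell$ such that every $3$-connected rooted graph with no $t$-bundle has a tree-decomposition of adhesion at most $\ell$ in which each node $u$ has the following properties.
\begin{enumerate}
\item All but at most $\ell$ children of $u$ are leaves whose bags contain no root outside $B_u$.
\item Either $B_u$ contains at most $\ell$ roots, or deleting at most $\ell$ vertices from the weak torso at $u$ leaves a graph that embeds in a surface of Euler genus at most $\ell$ with all its roots on at most $\ell$ faces.
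\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:3conn}
The $3$-connected members of $\cG_t$ have agility bounded in terms of $t$.
\end{lemma}
\begin{proof}
Let $(G,W)\in\cG_t$ be $3$-connected with $W$ agile, and take the decomposition of Proposition~\ref{prop:aprile}. Every node has at most $\ell$ active children. By Lemma~\ref{lem:tree}, it suffices to bound the size of $W'=W\cap B_u$ when the weak torso at $u$ is of the embedded kind.

Let $Z$ consist of the deleted vertices and of the intersection of $B_u$ with the bag of its parent, if there is one. Then $|Z|\le2\ell$. A path of $G-Z$ that leaves $B_u$ and returns does so through two vertices of $B_u\cap B_{u'}$ for a single child $u'$. So every connected set of $G-Z$ meets $B_u$ in a connected set of the embedded graph. A subset of $W'\setminus Z$ that is agile in $G-Z$ is therefore agile in the embedded graph. Proposition~\ref{prop:surface} gives $\alpha(G-Z,W'\setminus Z)\le5\ell$, and Lemma~\ref{lem:delete} bounds $|W'|$.
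\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $(G,W)\in\cG_t$ be connected with $W$ agile. Decompose $G$ into blocks, and apply Tutte's decomposition~\cite{Tutte} to the $2$-connected blocks. This gives a tree-decomposition of adhesion at most two with the following property. For each bag $B$, every component of $G-B$ has one or two neighbors. Contracting each component onto one of its neighbors gives a graph $H$ on $B$ that is $3$-connected, is a cycle, or has at most two vertices.

Fix a bag $B$. Let $W'$ consist of $W\cap B$ and one root from each component of $G-B$ that meets $W$. The number of roots in $B$ and the number of active children of its node are both at most $|W'|$. By Lemma~\ref{lem:tree}, it suffices to bound $|W'|$.

Let $\pi(w)\in B$ be the image of $w\in W'$ under the contraction. Then $(H,\pi(W'))\in\cG_t$. By Lemma~\ref{lem:3conn} and Proposition~\ref{prop:surface}, its agility is at most some $d$ that depends only on $t$. If $S$ is a side of $G$, then $S\cap B$ is a side of $H$. Call $w\in W'$ \emph{exceptional} for $S$ if exactly one of $w$ and $\pi(w)$ is in $S$. We claim that at most $t$ vertices are exceptional.

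If $S$ or $V\setminus S$ misses $B$, that set lies within one component of $G-B$, and at most one vertex is exceptional. Suppose both sets meet $B$. Then the component of $G-B$ containing an exceptional vertex has one neighbor in $S$ and one outside $S$. Remove all these components from $S$ and from $V\setminus S$. Both sets remain connected, because each removed part was attached through a single vertex. They are the hubs of a bundle whose further sets are the removed components. So there are fewer than $t$ such components, and the claim holds.

Every subset of $W'$ has the form $S\cap W'$. It is determined by a split of $(H,\pi(W'))$ together with the set of exceptional vertices. By~\eqref{eq:sauer}, we obtain $2^{|W'|}\le(|W'|+1)^{d+t}$, which bounds $|W'|$.
\end{proof}

\section{Extensions}\label{sec:ext}
\subsection{Extended formulations}
For an uncapacitated network, the \emph{fixed-charge polyhedron} $P_{FC}$ is the closed convex hull of the pairs $(x,y)$ such that $x$ is a feasible flow, $y\in\Ze_+^A$, and $y_a\ge1$ whenever $x_a>0$. An \emph{extended formulation} of size $s$ expresses $P_{FC}$ as a linear image of a polyhedron defined by equations and $s$ inequalities. The upper bound below follows the method of Martin, Rardin and Campbell~\cite{MRC} for turning dynamic programs into formulations.

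\begin{theorem}
The polyhedron $P_{FC}$ has an extended formulation of size $(k+1)^{2\alpha}(n+m)^{O(1)}$. On every closed class of unbounded agility there are arbitrarily large networks, with $m=O(n)$, for which every extended formulation has size $2^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
The polyhedron is a product over the blocks, so consider one block. Let $C$ be the cone of pairs $(x,y)\ge0$ in which $x$ is a circulation. It is contained in the recession cone of $P_{FC}$. Let $(\xi,\eta)$ be a linear objective that is nonnegative on $C$. Its minimum over $P_{FC}$ is finite. It equals the optimum of the U-MCF with $c_a(0)=0$ and $c_a(\theta)=\xi_a\theta+\eta_a$ for $\theta>0$.

Treat as variables those $\phi(X,v)$ that are finite in Algorithm~\ref{alg:U}; this set does not depend on the costs. Maximize $\phi(R,r)$ subject to the inequalities~\eqref{eq:system} among these variables. The proof of Theorem~\ref{thm:U} shows that the value of this linear program is the optimum of the U-MCF. The data $(\xi,\eta)$ occur only in the constant terms, and they occur linearly. So the dual program has the form $\min\{(\xi,\eta)\cdot\Lambda z\mid z\in\Pi\}$, where the polyhedron $\Pi$ and the linear map $\Lambda$ do not depend on $(\xi,\eta)$.

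Hence $P_{FC}$ and $\Lambda(\Pi)+C$ have the same minimum for each such objective, and both are unbounded for every other objective. The two sets are therefore equal. The polyhedron $\Pi$ has one inequality for each constraint in~\eqref{eq:system}, which gives the stated size.

For the lower bound, Avis and Tiwary~\cite{AT} give subset sum instances with $p$ numbers such that the convex hull of the incidence vectors of the solutions needs extended formulations of size $2^{\Omega(\sqrt p)}$. Consider the networks of Proposition~\ref{prop:hard}. They are acyclic, so every feasible flow is a convex combination of extreme flows supported inside its support. The face $\sum_ay_a=n-2$ of $P_{FC}$ is thus the convex hull of the flows of cost $n-2$, each paired with the incidence vector of its support.

On $K_{2,p}$, the variables $y_a$ of the arcs leaving the first source project this face onto the subset sum polytope. On the strip, first insert the number $\sigma+1$ before each $d_i$, and add $p(\sigma+1)$ to the target. Every solution must use all the inserted numbers. The arc $(u_{2i-1},u_{2i})$ is then used exactly when $d_i$ is chosen, and these arcs give the required projection. Passing to faces and projections does not increase the size of a formulation.
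\end{proof}

\subsection{Grids}
We finish by deriving the three polynomial cases that Ahmed et al.~\cite{AHLN} found for the grid with $L$ rows, $T$ columns, and arcs directed forward and downward.

In the first case, $L$ and $K$ are constant and the terminals lie in two rows. The rows above and below these two carry no flow. After deleting them, the terminals lie on one face, so $\alpha\le3$. The treewidth is at most $L$, and Theorem~\ref{thm:C} applies.

In the second case, $L=2$, the downward arcs have a constant number of capacity values, and the forward arcs have arbitrary capacities. We use a standard transformation, which is valid in any network. An arc $(u,v)$ of capacity $U$ is replaced by uncapacitated arcs $(u,u')$, $(v',u')$ and $(v',v)$, where $b_{u'}=-U$ and $b_{v'}=U$. The first new arc carries the original cost, and the others are free. This subdivides the edge with two new terminals. After doing so for all capacitated forward arcs, the graph is still outerplanar, and Theorem~\ref{thm:C} applies again.

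In the third case, there are no capacities and all sources lie in one row. Here the agility is unbounded, but Algorithm~\ref{alg:U} works with a different family $\cF$. By Proposition 4.5 and Lemma 4.13 of~\cite{AHLN}, each extreme flow has a spanning tree for which membership in any set $D_v$ changes at most four times along each row. A vertex has at most four children, so membership in any of the sets $S_j$ changes at most twenty times along each row. Let $\cF$ consist of the intersections of $R$ with all vertex sets of this kind. The proof of Theorem~\ref{thm:U} applies unchanged, and the running time is $T^{O(L)}$.

\section{Conclusions}\label{sec:conclude}
On classes closed under rooted minors, one parameter decides whether uncapacitated concave-cost flow is tractable and whether it has compact formulations. That parameter is bounded exactly when two explicit rooted graphs are excluded. With a constant number of capacity values, bounded treewidth is the only additional requirement.

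Two questions remain. The function $f$ of Theorem~\ref{thm:structure} and the factor $g(\alpha)$ of Theorem~\ref{thm:U} come from Ramsey and graph minor theory and are very large, so it is natural to ask for moderate bounds. The second question is whether there is a similar classification that takes into account the directions of the arcs and the signs of the supplies. The single-source case would be the natural place to start.

\end{document}
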